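\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vb}{\overline{\mathcal{V}}}
\newcommand{\Hd}{\dot H}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\babla}{\boldsymbol{\nabla}}
\newcommand{\belta}{\boldsymbol{\Delta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bdx}{\dd\mathbf{x}}
\newcommand{\dx}{\dd x}
\newcommand{\dt}{\dd t}
\newcommand{\dS}{\dd S}
\newcommand{\dist}{\mathsf{d}}
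\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of convergence to the planar interface\\ for the Mullins--Sekerka evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otto, Schubert, and Westdickenberg proved that BV solutions of the Mullins--Sekerka evolution in $\R^3$ with finite excess mass and excess energy become Lipschitz graphs and relax to the plane at optimal algebraic rates. We give a shorter proof of their full theorem. The dissipation is never differentiated in time. Its decay, and with it the persistence of the graph structure, follows from an approximate convexity inequality for the energy. A single duality argument, carried out for sets rather than graphs, controls the excess mass for all times. As a by-product, the assumption that graphs of small slope evolve smoothly can be dropped.
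\end{abstract}

\section{Introduction}

In the Mullins--Sekerka evolution (MS), the boundary $\Gamma$ of a phase $\Omega_+\subseteq\R^3$ is driven by the harmonic extension $f$ of its mean curvature $H$,
\begin{equation}\label{eq:f}
\belta f=0\quad\text{in }\R^3\setminus\Gamma,\qquad f=H\quad\text{on }\Gamma,
\end{equation}
through the law $\partial_t\one_{\Omega_+}=\belta f$. This is the gradient flow of surface area in the $\Hd^{-1}$ metric. We consider perturbations of a half-space that may be large and may contain islands of either phase, so that the topology can change along the flow. Their relaxation was established by Otto, Schubert, and Westdickenberg \cite{OSW}. Our purpose is to simplify the proof.

Write $\bx=(x,z)\in\R^2\times\R$. For a set $\Omega_+$ of locally finite perimeter, let $S=|\babla\one_{\Omega_+}|$ be the perimeter measure, $\Gamma$ its support, and $n=(n',n_z)$ the inner unit normal. The \emph{excess mass}, \emph{excess energy}, and \emph{dissipation} are
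\[
\V:=\int_{\R^3}|\chi|\bdx,\qquad \E:=\int_\Gamma(1-n_z)\dS,\qquad D:=\int_{\R^3}|\babla f|^2\bdx,
\]
where $\chi:=\one_{\Omega_+}-\one_{\{z>0\}}$. The notion of solution is that of \cite{OSW}.

\begin{definition}
A \emph{BV solution} of MS consists of sets $\Omega_+(t)$ of locally finite perimeter with $\chi\in C([0,\infty);L^1(\R^3))$ and a potential $f\in L^2(0,\infty;\Hd^1(\R^3))$ with two properties.
\begin{itemize}
\item[(1)] For $T>0$ and $\varphi\in C_c^\infty(\R^3\times[0,T])$,
\begin{equation}\label{eq:weak}
\int_{\R^3}\chi\varphi\bdx\,\Big|_{t=0}^{t=T}=\int_0^T\!\!\int_{\R^3}(\chi\,\partial_t\varphi-\babla f\cdot\babla\varphi)\bdx\dt.
\end{equation}
\item[(2)] At almost every time, the Gibbs--Thomson law holds: for $\xi\in C_c^\infty(\R^3;\R^3)$,
\begin{equation}\label{eq:GT}
\int_\Gamma(\mathrm{Id}-n\otimes n):\babla\xi\dS=\int_{\Omega_+}\Div(f\xi)\bdx.
\end{equation}
\end{itemize}
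\end{definition}

Hypothesis \textbf{(H)} of \cite{OSW} requires that $\E$ be absolutely continuous with $-\dot\E\ge D$, and that the solution be smooth for a while whenever it is a graph of small slope. We use only the integrated form of the first requirement.
\begin{quote}
\textbf{Hypothesis (E).} For all $0\le s<t$,
\begin{equation}\label{eq:EDI}
\E(t)+\int_s^tD\dd\tau\le\E(s).
\end{equation}
\end{quote}
Since \textbf{(H)} implies \textbf{(E)}, the following statement contains the main theorem of \cite{OSW}.

\begin{theorem}[Relaxation to the plane]\label{thm:main}
Let a BV solution satisfy \textbf{\upshape(E)}, with finite initial values $\V_0$ and $\E_0$. Then for every $t>0$,
\begin{equation}\label{eq:main1}
\V(t)\ls\V_0+\E_0^{3/2},\qquad \E(t)\ls\min\Big\{\E_0,\frac{\V_0^2+\E_0^3}{t^{4/3}}\Big\}.
\end{equation}
There is a time $T_g\sim\E_0^{3/2}$ such that for every $t\ge T_g$ we have $\Gamma(t)=\{z=h(x,t)\}$ with $\norm{\nabla h(\cdot,t)}_\infty\le1$, and
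\begin{align}
D(t)&\ls\frac{\E(t/2)}{t},\label{eq:main2}\\
\norm{h}_\infty+t^{1/3}\norm{\nabla h}_\infty&\ls\frac{\V_0+\E_0^{3/2}}{t^{2/3}}.\label{eq:main3}
\end{align}
\end{theorem}

\begin{remark}[Exceptional times]\label{rem:D}
The potential of a BV solution is defined only at almost every time. We prove \eqref{eq:main2} for this potential at almost every $t\ge T_g$. We also prove it at \emph{every} $t\ge T_g$ with $f(t)\in\Hd^1$ given by \eqref{eq:f}, as it is for a smooth solution.
\end{remark}

\begin{remark}[The energy inequality]
Section~\ref{S:diss} uses that the constant in front of $D$ in \eqref{eq:EDI} is one, as it is in \textbf{(H)}. We do not treat the variant with constant $\frac12$ mentioned in a remark of \cite{OSW}.
\end{remark}

\subsection{Review of literature}

\paragraph{Weak solutions.}
On bounded domains, weak solutions were constructed by Luckhaus and Sturzenhecker \cite{LS} under an assumption of energy convergence, and in varifold formulations by R\"oger \cite{Roe} and by Hensel and Stinson \cite{HS}. Weak-strong uniqueness is due to Fischer, Hensel, Laux, and Simon \cite{FHLS}. They separate ``good'' times, at which the interface is a graph, from ``bad'' times, at which for instance the dissipation is large. We use such a dichotomy in Section~\ref{S:diss}. As in \cite{OSW}, existence is not our subject.

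\paragraph{Relaxation rates.}
For gradient flows of convex energies, the bound $D\le\E_0/t$ is classical; see Br\'ezis \cite{Bre}. For MS in the plane, rates of this type were obtained by Chugreeva, Otto, and Westdickenberg \cite{COW}, and with sharp leading constants by Shi, Westdickenberg, and Westdickenberg \cite{SWW}. These papers, like \cite{OSW}, estimate the time derivative of $D$. The $L^1$ method combines an inequality of Nash type \cite{Nash} with a duality bound on the excess mass. It was developed for the Cahn--Hilliard equation by Otto, Scholtes, and Westdickenberg \cite{OScW}, who already use time-integrated bounds on $D$.

\paragraph{The original proof.}
To our knowledge, \cite{OSW} contains the only earlier proof of the theorem. We keep two of its ideas. One is that smallness of $\E D^2$ forces graph structure, by way of results of Sch\"atzle \cite{Sch}, Meyers and Ziemer \cite{MZ}, and Allard \cite{All}. The other is the duality argument for the initial layer $t\ls\E_0^{3/2}$, including its test function and error terms. Thus Proposition~\ref{prop:graph} and Lemmas~\ref{l:errors} and~\ref{l:VVb} correspond to Proposition~2.2 and Lemmas~3.2 and~3.1 of \cite{OSW}, and Lemma~\ref{l:nash} extends an inequality proved there for graphs. All four are proved below, the last two by new and shorter arguments. Beyond textbook analysis we quote only the theorems of Allard and of Meyers and Ziemer, both of which \cite{OSW} also quotes.

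\subsection{Method}

The longest part of \cite{OSW} treats the graph regime. It derives $\dot D\ls D^4$ from the evolution equation of the mean curvature, using Calder\'on--Zygmund estimates for $\nabla^2h$, the spaces $\Hd^{\pm1/2}(\Gamma)$, and a fractional product estimate. It then runs a second duality argument. Two observations make all of this unnecessary.

\subsubsection{Graph structure via approximate convexity}
Let $m(t)$ be the mean of $D$ over $(t,T)$, and let $\dist=\norm{\chi(t)-\chi(T)}_{\Hd^{-1}}$, so that $\dist\le(T-t)m^{1/2}$. A convex energy would satisfy
\[
(T-t)\,m(t)\le\E(t)-\E(T)\le D(t)^{1/2}\dist .
\]
This gives $m(t)\le D(t)$, which says that $m$ is nonincreasing. Letting $t\uparrow T$ then bounds $D(T)$. We show that between two times at which $\E D^2$ is small, the convexity inequality holds up to a factor $1+C\dist^{1/12}$, in suitable units. The factor contributes only an integrable term to $\dot m/m$. At the remaining times $D(t)$ is large, so $m$ decreases anyway. The resulting bound on $D$ keeps $\E D^2$ small, and hence keeps the interface a graph.

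\subsubsection{Relaxation rates via one duality argument}
The Nash inequality $\E^7\ls(\V+\E^{3/2})^6D^4$ is trivial unless $\E D^2$ is small, and in that case the interface is a graph. It is therefore available from the initial time on. The energy decay that it yields bounds $\int t^{1/3}D\dt$, and this is enough to integrate the error terms of the initial layer over arbitrarily long intervals. No pointwise bound on $D$ enters.

\subsection{Notation and organization}

\begin{notation}[Constants, derivatives, norms]
We write $A\ls B$ if $A\le CB$ for a universal constant $C$, and $A\sim B$ if also $B\ls A$. The symbols $\nabla,\Delta,B_r$ refer to $\R^2$ and $\babla,\belta,\bB_r$ to $\R^3$. Functions of $x$ are also regarded as functions on $\R^3$ that do not depend on $z$. The H\"older seminorm of exponent $\frac12$ is $[\,\cdot\,]_{1/2}$, and $\omega_R(z):=\min\{1,|z|/R\}$.

The space $\Hd^1\subset L^6(\R^3)$ is the completion of $C_c^\infty(\R^3)$ in the Dirichlet norm. Its dual $\Hd^{-1}$ contains $L^{6/5}$, and hence $\chi$. With test functions independent of time, \eqref{eq:weak} gives
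\begin{equation}\label{eq:AC}
\chi(T)-\chi(t)=\int_t^T\belta f\dd\tau\quad\text{in }\Hd^{-1},\qquad\text{where }\norm{\belta f}_{\Hd^{-1}}=D^{1/2}.
\end{equation}
\end{notation}

\begin{notation}[Scaling]
To \emph{dilate by} $\mu>0$ means to multiply lengths by $\mu$, times by $\mu^3$, and $f$ by $\mu^{-1}$. This preserves \eqref{eq:weak}--\eqref{eq:EDI} and multiplies $\V,\E,D$ by $\mu^3,\mu^2,\mu^{-1}$.
\end{notation}

\paragraph{Organization.}
Section~\ref{S:main} reduces the theorem to three propositions, which are proved in Sections~\ref{S:graph}, \ref{S:mass}, and~\ref{S:diss}. The last two of these sections are independent of each other. The appendix contains two elementary lemmas.

\section{Central propositions and proof of the theorem}\label{S:main}

Call $(\Omega_+,f)$ an \emph{admissible pair} if $\V,\E<\infty$, $f\in\Hd^1$, and \eqref{eq:GT} holds. The solution in Theorem~\ref{thm:main} is an admissible pair at almost every time. The first proposition involves no dynamics.

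\begin{proposition}\label{prop:graph}
There is $\eps_1\in(0,1]$ such that for every admissible pair with $\E D^2\le\eps_1$ we have $\Omega_+=\{z>h(x)\}$ with $\norm{\nabla h}_\infty\le1$. Moreover, with $H(x):=f(x,h(x))$,
\begin{gather}
\norm{\nabla h}_\infty\ls(\E D^2)^{1/6},\qquad[\nabla h]_{1/2}+\norm{H}_4\ls D^{1/2},\label{eq:graph_est}\\
\int_{\R^2}\frac{\nabla h\cdot\nabla\zeta}{\sqrt{1+|\nabla h|^2}}\dx=-\int_{\R^2}H\zeta\dx\qquad\text{for }\zeta\in L^1\cap H^1(\R^2).\label{eq:mce}
\end{gather}
\end{proposition}

Any graph with $\norm{\nabla h}_\infty\le1$ and $\V,\E<\infty$ satisfies
\begin{equation}\label{eq:graph_id}
\V=\norm{h}_1,\qquad\E=\int_{\R^2}\Big(\sqrt{1+|\nabla h|^2}-1\Big)\dx\sim\norm{\nabla h}_2^2,\qquad\norm{h}_\infty^3\ls\V\norm{\nabla h}_\infty^2 .
\end{equation}
The last bound follows by placing a cone under the graph of $|h|$. In particular $h\in L^1\cap L^\infty\cap H^1$.

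\begin{proposition}\label{prop:mass}
Under the assumptions of Theorem~\ref{thm:main}, the bounds \eqref{eq:main1} hold for every $t>0$.
\end{proposition}

\begin{proposition}\label{prop:diss}
There is a universal $K_0$ such that, under the assumptions of Theorem~\ref{thm:main}, the bound \eqref{eq:main2} holds for almost every $t\ge K_0\E_0^{3/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\E_0=0$, then $n=e_z$ and $\chi=0$ at all times, so assume $\E_0>0$. Proposition~\ref{prop:mass} gives \eqref{eq:main1}. Set $T_g:=K\E_0^{3/2}$ with $K\ge K_0$, and fix $t\ge T_g$. By Proposition~\ref{prop:diss} and the monotonicity of $\E$, there are times $t_j\downarrow t$ at which the solution is an admissible pair and
\begin{equation}\label{eq:tj}
D(t_j)\ls\frac{\E(t/2)}t,\qquad(\E D^2)(t_j)\ls\frac{\E(t/2)^3}{t^2}\le K^{-2}.
\end{equation}
For a sufficiently large universal $K$, Proposition~\ref{prop:graph} gives $\Omega_+(t_j)=\{z>h_j\}$. By the continuity of $\chi$, the $h_j$ converge in $L^1$ to a function $h$ with $\Omega_+(t)=\{z>h\}$. By \eqref{eq:graph_est} they also converge in $C^1_{\mathrm{loc}}$. Hence $\norm{\nabla h}_\infty\le1$ and
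\[
\norm{\nabla h}_\infty\ls\frac{\E(t/2)^{1/2}}{t^{1/3}}\overset{\eqref{eq:main1}}{\ls}\frac{\V_0+\E_0^{3/2}}{t}.
\]
Together with the last bound in \eqref{eq:graph_id} and the bound on $\V$, this proves \eqref{eq:main3}.

Finally, a subsequence of $f(t_j)$ converges weakly in $\Hd^1$ to some $f_*$, and \eqref{eq:GT} passes to the limit. Thus the trace of $f_*$ on $\Gamma(t)$ is the mean curvature. The harmonic extension of this trace has the least Dirichlet energy, so $D(t)\le\norm{\babla f_*}_2^2\le\liminf_jD(t_j)$. Now \eqref{eq:tj} gives \eqref{eq:main2} at the time $t$, in the sense of Remark~\ref{rem:D}.
\end{proof}

\section{Entering the graph regime}\label{S:graph}

We state the two classical results that we need. The first is \cite[Theorem 4.7]{MZ}; see also \cite[Theorem 5.12.4]{Zie}. The second is the case of a two-dimensional boundary and exponent $p=4$ in \cite[Theorem 24.2]{Sim}.

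\begin{theorem}[Meyers--Ziemer]\label{thm:MZ}
If a Radon measure $\nu\ge0$ on $\R^3$ satisfies $\nu(\bB_r(\bx))\le Ar^2$ for all balls, then $|\int\varphi\dd\nu|\ls A\norm{\babla\varphi}_1$ for all $\varphi\in C_c^1(\R^3)$.
\end{theorem}

\begin{theorem}[Allard]\label{thm:allard}
There are $\delta,\gamma\in(0,1)$ as follows. Let $\Omega_+$ have locally finite perimeter. Suppose that, for some $H\in L^4(S)$ and all $\xi$, the left-hand side of \eqref{eq:GT} equals $-\int_\Gamma H\,\xi\cdot n\dS$. Let $\bx_0\in\Gamma$ and $\rho>0$ satisfy
\[
S(\bB_\rho(\bx_0))\le(1+\delta)\pi\rho^2,\qquad\rho^{1/2}\norm{H}_{L^4(S)}\le\delta.
\]
Then, in suitable orthonormal coordinates centered at $\bx_0$, the set $\Gamma$ coincides in $\bB_{\gamma\rho}$ with the graph of a function $w\colon B_{\gamma\rho}\to\R$ such that $w(0)=0$ and $\norm{\nabla w}_\infty+\rho^{1/2}[\nabla w]_{1/2}\ls1$.
\end{theorem}

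\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Dilate by $\mu=D$ (or by arbitrarily small $\mu$ if $D=0$). It then suffices to assume $D\le1$ and $\E\le\eps_1$, and to prove the claims with $D$ replaced by $1$ in \eqref{eq:graph_est}.

\smallskip\noindent\textbf{Step 1: The curvature is in $L^4$.}
We first show
\begin{equation}\label{eq:density}
S(\bB_r(\bx_0))\ls r^2\qquad\text{for all }\bx_0\in\R^3,\ r>0.
\end{equation}
For $r\ge1$ this follows from \eqref{eq:cyl}. For $r<1$ we use the monotonicity argument of \cite{Sch}. Center the coordinates at $\bx_0$ and pick $R\in(1,2)$. Avoiding countably many radii, we may assume $S(\partial\bB_r)=S(\partial\bB_R)=0$. By smoothing its radial profile, we may then insert
\[
\xi=\big(\max\{|\bx|,r\}^{-2}-R^{-2}\big)_+\,\bx
\]
into \eqref{eq:GT}. The left-hand integrand equals $2r^{-2}-2R^{-2}$ in $\bB_r$ and $2(\bx\cdot n)^2|\bx|^{-4}-2R^{-2}$ in $\bB_R\setminus\bB_r$. Therefore
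\[
\frac{S(\bB_r)}{r^2}-\frac{S(\bB_R)}{R^2}\ls\int_{\bB_R}\Big(\frac{|f|}{|\bx|^2}+\frac{|\babla f|}{|\bx|}\Big)\bdx\ls\norm{f}_6+\norm{\babla f}_2\ls1,
\]
which proves \eqref{eq:density}. For $\varphi\in C_c^\infty(\R^3)$, Theorem~\ref{thm:MZ} now gives
\[
\int_\Gamma\varphi^4\dS\ls\norm{\varphi}_6^3\norm{\babla\varphi}_2\ls\norm{\babla\varphi}_2^4 .
\]
By density, $f$ has a trace $H$ with $\norm{H}_{L^4(S)}\ls1$, and the right-hand side of \eqref{eq:GT} equals $-\int_\Gamma H\,\xi\cdot n\dS$.

\smallskip\noindent\textbf{Step 2: The normal is almost vertical.}
Fix a universal $\rho$ with $\rho^{1/2}\norm{H}_{L^4(S)}\le\delta$, and require $\eps_1\le\delta\pi\rho^2$. By \eqref{eq:cyl}, Theorem~\ref{thm:allard} applies at every $\bx_0\in\Gamma$. Near $\bx_0$, the function $\one_{\Omega_+}$ is constant on each side of the resulting graph. The two constants differ because $\bx_0$ is in the support of $S$. Hence $n$ is a continuous normal of this graph, and for $r$ below a universal radius,
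\[
S(\bB_r(\bx_0))\gs r^2,\qquad|n-n(\bx_0)|\ls r^{1/2}\quad\text{on }\Gamma\cap\bB_r(\bx_0).
\]
Let $a:=|n(\bx_0)-e_z|\le2$ and $r=ca^2$ with a small universal $c$. Then $|n-e_z|\ge a/2$ on $\Gamma\cap\bB_r(\bx_0)$, so
\begin{equation}\label{eq:tilt}
a^6\ls\int_\Gamma|n-e_z|^2\dS=2\E.
\end{equation}

\smallskip\noindent\textbf{Step 3: The graph is global.}
For small $\eps_1$, \eqref{eq:tilt} gives $n_z\ge1/\sqrt2$ on all of $\Gamma$. An upward vertical line therefore enters $\Omega_+$ whenever it meets $\Gamma$, so it meets $\Gamma$ at most once. The projection of $\Gamma$ to $\R^2$ is nonempty because $\V<\infty$. By Step 2 it contains a disc of fixed radius around each of its points, so it is all of $\R^2$. Thus $\Omega_+=\{z>h\}$ with $\nabla h=-n'/n_z$ and $|\nabla h|\le1$, and Steps 1 and 2 give \eqref{eq:graph_est}.

For $\zeta\in C_c^\infty(\R^2)$, a field $\xi$ that equals $\zeta e_z$ near $\Gamma$ turns \eqref{eq:GT} into \eqref{eq:mce}. The general case follows by density, since $L^1\cap H^1\subset L^{4/3}$.
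\end{proof}

\section{Control of the excess mass}\label{S:mass}

The proof of Proposition~\ref{prop:mass} uses three lemmas about a fixed configuration. We state them, deduce the proposition, and prove them in Subsection~\ref{ss:aux}.

\begin{lemma}[Nash inequality]\label{l:nash}
Every admissible pair satisfies $\E^7\ls(\V+\E^{3/2})^6D^4$.
\end{lemma}

For a function $g$ on $\R^2$, let $\bar g(\cdot,z):=e^{-|z||\nabla|}g$ be its harmonic extension to both half-spaces. Throughout this section, $\psi$ ranges over the functions in $C_c^\infty(\R^2)$ with $|\psi|\le1$. For $s\ge0$ put
\[
u_s:=e^{-2s|\nabla|^3}\psi,\qquad v_s:=|\nabla|u_s,\qquad\text{so that}\quad\partial_su_s=2\Delta v_s.
\]
This is the linearized evolution of $\psi$. Since $\hat\psi$ is a Schwartz function, $s\mapsto\bar u_s$ is continuously differentiable on $[0,\infty)$ with values in $\Hd^1\cap L^\infty$. Green's formula in the two half-spaces gives
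\begin{equation}\label{eq:green}
\int_{\R^3}\babla f\cdot\babla\bar u_s\bdx=2\int_{\R^2}f(x,0)\,v_s\dx .
\end{equation}
For $s>0$ this extends from $f\in C_c^\infty$ to $f\in\Hd^1$, because the trace on the plane is bounded from $\Hd^1$ to $L^4$ and $v_s\in L^{4/3}$ by Lemma~\ref{l:kernel}.

\begin{lemma}[Linearization errors]\label{l:errors}
Let $s>0$. If $\V,\E<\infty$, then
\begin{equation}\label{eq:err1}
\Big|\int_{\R^3}\chi\,\Delta(\bar v_s-v_s)\bdx\Big|\ls\frac{\E}{s^{2/3}}+\frac{(\V\E)^{1/2}}{s^{5/6}}.
\end{equation}
For an admissible pair we also have
\begin{equation}\label{eq:err2}
\Big|\int_{\R^2}f(x,0)\,v_s\dx+\int_{\R^3}\chi\,\Delta v_s\bdx\Big|\ls\frac{\E}{s^{2/3}}+\frac{(\V D)^{1/2}}{s^{1/3}}.
\end{equation}
\end{lemma}

\begin{lemma}[Harmonic test functions suffice]\label{l:VVb}
If $\V,\E<\infty$, then
\[
\V\ls\Vb+\E^{3/2},\qquad\text{where}\quad\Vb:=\sup_\psi\int_{\R^3}\chi\bar\psi\bdx.
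\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Fix $T>0$ and set $M:=\sup_{[0,T]}\V+\E_0^{3/2}$, which is finite by the continuity of $\chi$.

\smallskip\noindent\textbf{Step 1: Decay in terms of $M$.}
By \eqref{eq:EDI} and Lemma~\ref{l:nash}, $-\dot\E\ge D\gs M^{-3/2}\E^{7/4}$ almost everywhere on $[0,T]$. As long as $\E>0$, the nondecreasing function $\E^{-3/4}$ thus has derivative $\gs M^{-3/2}$. Hence
\begin{equation}\label{eq:EM}
\E(t)\ls\min\{\E_0,M^2t^{-4/3}\}\qquad\text{for }0<t\le T.
\end{equation}
By Fubini's theorem, \eqref{eq:EDI}, and \eqref{eq:EM}, for $t\le T$,
\begin{equation}\label{eq:weighted}
\begin{split}
t^{1/3}\E(t)+\int_0^t\tau^{1/3}D\dd\tau&=\frac13\int_0^tr^{-2/3}\Big(\E(t)+\int_r^tD\dd\tau\Big)\dd r\\
&\le\frac13\int_0^tr^{-2/3}\E(r)\dd r\ls M^{1/2}\E_0^{3/4}=:Q.
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 2: Duality.}
By \eqref{eq:AC} and \eqref{eq:green}, the function $t\mapsto\int\chi(t)\bar u_{T-t}\bdx$ is absolutely continuous on $[0,T]$, with derivative
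\[
-2\int_{\R^2}f(x,0)\,v_{T-t}\dx-2\int_{\R^3}\chi\,\Delta\bar v_{T-t}\bdx .
\]
We estimate this by adding \eqref{eq:err1} and \eqref{eq:err2}. Since $\bar u_0=\bar\psi$ and $|\bar u_T|\ls1$ by Lemma~\ref{l:kernel}, we obtain
\[
\Vb(T)\ls\V_0+\int_0^T\Big(\frac{\E}{(T-t)^{2/3}}+\frac{(M\E)^{1/2}}{(T-t)^{5/6}}+\frac{(MD)^{1/2}}{(T-t)^{1/3}}\Big)\dt .
\]
For $0<a<1$, the integral $\int_0^Tt^{-a}(T-t)^{a-1}\dt$ is finite and independent of $T$. Since $\E\ls Qt^{-1/3}$ by \eqref{eq:weighted}, the first two terms contribute $\ls Q+(MQ)^{1/2}$. The third contributes at most
\[
M^{1/2}\Big(\int_0^Tt^{1/3}D\dt\Big)^{1/2}\Big(\int_0^Tt^{-1/3}(T-t)^{-2/3}\dt\Big)^{1/2}\overset{\eqref{eq:weighted}}{\ls}(MQ)^{1/2}.
\]
Because $\E_0^{3/2}\le Q\le M$, Lemma~\ref{l:VVb} now gives
\[
\V(T)+\E_0^{3/2}\ls\V_0+(MQ)^{1/2}=\V_0+M^{3/4}\E_0^{3/8}.
\]
The right-hand side is nondecreasing in $T$, so it also bounds $M$. Young's inequality yields $M\ls\V_0+\E_0^{3/2}$. As $T$ was arbitrary, this and \eqref{eq:EM} prove \eqref{eq:main1}.
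\end{proof}

\subsection{Proofs of the auxiliary lemmas}\label{ss:aux}

\begin{proof}[Proof of Lemma~\ref{l:nash}]
If $\E D^2>\eps_1$, then $\E^7\ls\E^9D^4$ and we are done. Otherwise Proposition~\ref{prop:graph} applies. We take $\zeta=h$ in \eqref{eq:mce} and use Nash's inequality $\norm{h}_2^2\ls\norm{h}_1\norm{\nabla h}_2$:
\[
\E\ls\int_{\R^2}\frac{|\nabla h|^2}{\sqrt{1+|\nabla h|^2}}\dx\le\norm{H}_4\norm{h}_{4/3}\ls D^{1/2}\norm{h}_1^{1/2}\norm{h}_2^{1/2}\ls D^{1/2}\V^{3/4}\E^{1/8}.
\]
Hence $\E^7\ls\V^6D^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:errors}]
Let $\ell=s^{1/3}$. We apply the Gauss formula \eqref{eq:gauss} to the horizontal field $\nabla(\bar v_s-v_s)$. By Lemma~\ref{l:kernel}, the inequality $|n'|^2\le2(1-n_z)$, and \eqref{eq:omega},
\[
\Big|\int_{\R^3}\chi\,\Delta(\bar v_s-v_s)\bdx\Big|=\Big|\int_\Gamma n'\cdot\nabla(\bar v_s-v_s)\dS\Big|\ls\ell^{-2}\int_\Gamma|n'|\,\omega_\ell\dS\ls\ell^{-2}\E^{1/2}\Big(\E+\frac\V\ell\Big)^{1/2}.
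\]
The cut-off needed in \eqref{eq:gauss} can be removed because the field is bounded and Lipschitz, $\chi\in L^1$, and $|n'|\omega_\ell\in L^1(S)$. This proves \eqref{eq:err1}.

Next let $v\in C_c^\infty(\R^2)$. We insert $\xi=ve_z$ into \eqref{eq:GT} and $\xi=(\nabla v,0)$ into \eqref{eq:gauss}:
\begin{align*}
-\int_\Gamma n_z\,n'\cdot\nabla v\dS&=\int_{\R^3}\chi v\,\partial_zf\bdx-\int_{\R^2}f(x,0)\,v\dx,\\
\int_\Gamma n'\cdot\nabla v\dS&=-\int_{\R^3}\chi\,\Delta v\bdx.
\end{align*}
Here a cut-off in $z$ can be removed by \eqref{eq:cyl} and because $\chi f,\chi\partial_zf\in L^1$. Adding the two identities gives
\[
\Big|\int_{\R^2}f(x,0)\,v\dx+\int_{\R^3}\chi\,\Delta v\bdx\Big|\le\norm{\nabla v}_\infty\E+\norm{v}_\infty(\V D)^{1/2}.
\]
By a cut-off in $x$ this extends to $v=v_s\in L^{4/3}\cap W^{2,\infty}$, since $f(\cdot,0)\in L^4$ and $\chi\in L^1$. Lemma~\ref{l:kernel} then gives \eqref{eq:err2}.
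\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:VVb}]
Assume $\V>0$ and let $R>0$. Let $F$ be the set of $x\in\R^2$ for which $\chi(x,\cdot)$ takes both signs on sets of positive measure. Note that $\chi\ge0$ below the plane and $\chi\le0$ above it. For $x\in F$, the function $\one_{\Omega_+}(x,\cdot)$ must therefore drop from $1$ to $0$ somewhere. The negative part of the measure $\partial_z\one_{\Omega_+}$ is $(n_z)_-\dS$, so slicing gives $|F|\le\int_\Gamma(n_z)_-\dS\le\E$. Consequently
\begin{equation}\label{eq:columns}
\sup_\psi\int_{\R^3}\chi\psi\bdx=\int_{\R^2}\Big|\int_\R\chi\dd z\Big|\dx\ge\V-\int_{F\times\R}|\chi|\bdx\ge\V-2R\E-\int_{\R^3}|\chi|\,\omega_R\bdx .
\end{equation}
To replace $\psi$ by $\bar\psi$, we run the linear evolution with $\chi$ held fixed:
\[
\bar\psi-\psi=(\bar u_{R^3}-u_{R^3})-2\int_0^{R^3}\Delta(\bar v_s-v_s)\dd s .
\]
Lemma~\ref{l:kernel} and \eqref{eq:err1} show that
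\begin{equation}\label{eq:frozen}
\Big|\int_{\R^3}\chi(\bar\psi-\psi)\bdx\Big|\ls\int_{\R^3}|\chi|\,\omega_R\bdx+R\E+(R\V\E)^{1/2}.
\end{equation}
Combining \eqref{eq:columns}, \eqref{eq:frozen}, and \eqref{eq:tail}, we find a universal $C$ such that
\[
\V\le\Vb+C\big(R^{-1}\V^{4/3}+\V^{1/3}\E+R\E+(R\V\E)^{1/2}\big).
\]
The choice $R=2C\V^{1/3}$ gives $\V\ls\Vb+\V^{1/3}\E+\V^{2/3}\E^{1/2}$, and Young's inequality concludes the proof.
\end{proof}

\section{Decay of the dissipation}\label{S:diss}

Proposition~\ref{prop:diss} rests on the following comparison of two configurations. It matters that the leading constant is exactly one.

\begin{lemma}[Approximate convexity]\label{l:convex}
Let $(\Omega_+,f)$ and $(\tilde\Omega_+,\tilde f)$ be admissible pairs with $\E,\tilde\E\le\eps_1$ and $D,\tilde D\le1$. Let $\dist:=\norm{\chi-\tilde\chi}_{\Hd^{-1}}$. Then, with a universal constant $C$,
\[
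\E-\tilde\E\le D^{1/2}\,\dist\,\big(1+C\dist^{1/12}\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
It suffices to find a universal $\eps_2\in(0,\eps_1]$ such that
\begin{equation}\label{eq:claim}
\E_0\le\eps_2\qquad\text{implies}\qquad D(t)\ls\E(2)\quad\text{for almost every }t\in[3,4].
\end{equation}
Indeed, for any $\tau>(\E_0/\eps_2)^{3/2}$ we may dilate by $\tau^{-1/3}$ and apply \eqref{eq:claim}. This gives $D(t)\ls\E(2\tau)/\tau\le4\E(t/2)/t$ for almost every $t\in[3\tau,4\tau]$. Countably many such intervals cover $(K_0\E_0^{3/2},\infty)$, where $K_0=3\eps_2^{-3/2}$.

So assume $\E_0\le\eps_2$. Call a time \emph{good} if the solution is then an admissible pair with $D\le1$. At almost every other time we have $D>1$.

\smallskip\noindent\textbf{Step 1: Averages up to a good time.}
Let $T\in[3,5]$ be good. For $2\le t<T$ define
\[
m(t):=\frac1{T-t}\int_t^TD\dd\tau,\qquad\text{so that}\qquad\dot m=\frac{m-D}{T-t}\quad\text{almost everywhere}.
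\]
By \eqref{eq:AC}, the Cauchy--Schwarz inequality, and $(T-t)m\le\E_0\le1$,
\[
\norm{\chi(t)-\chi(T)}_{\Hd^{-1}}\le(T-t)\,m^{1/2}\le(T-t)^{1/2}.
\]
If $t$ is good, then \eqref{eq:EDI} and Lemma~\ref{l:convex} give
\[
(T-t)\,m\le\E(t)-\E(T)\le D(t)^{1/2}(T-t)\,m^{1/2}(1+a),\qquad a:=C(T-t)^{1/24}.
\]
Hence $D(t)\ge(1+a)^{-2}m\ge(1-2a)m$. If instead $D(t)>1\ge m(t)$, the same conclusion is trivial. Thus
\[
\dot m\le2C(T-t)^{-23/24}\,m\qquad\text{almost everywhere on }\{m\le1\}.
\]
The coefficient is integrable, and $m(2)\le\E(2)\le\eps_2$. By Gronwall's lemma there is a universal $C_*\ge1$ such that $m\le C_*\E(2)$ until $m$ first reaches $1$. With $\eps_2:=\min\{\eps_1,1/(2C_*)\}$ it never does. We have shown
\begin{equation}\label{eq:average}
\frac1{T-t}\int_t^TD\dd\tau\le C_*\E(2)\le\frac12\qquad\text{for all }t\in[2,T).
\end{equation}

\smallskip\noindent\textbf{Step 2: Good times are dense.}
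Let $G$ be the closure of the set of good times in $[3,5]$. By continuity, \eqref{eq:average} holds for every $T\in G$. Since $\int_4^5D\dt\le\eps_2<1$, the set $G$ meets $[4,5]$. Given $t\in[3,4]$, let $T:=\min(G\cap[t,5])$. If $T>t$, then $D>1$ almost everywhere on $(t,T)$, which contradicts \eqref{eq:average}. Hence $[3,4]\subseteq G$. Letting $t\uparrow T$ in \eqref{eq:average} at the Lebesgue points $T\in[3,4]$ of $D$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:convex}}

\begin{proof}
By Proposition~\ref{prop:graph}, the two interfaces are graphs of functions $h$ and $\tilde h$. Put $g:=\tilde h-h$ and $\lambda:=\norm{\nabla g}_\infty$. Then $g\in L^1\cap L^\infty\cap H^1$, $\lambda\le2$, and $[\nabla g]_{1/2}\ls1$. We may assume $\lambda>0$, since otherwise $g=0$. The function $\chi-\tilde\chi$ equals $\sign g$ in the layer between the two graphs and vanishes elsewhere.

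\smallskip\noindent\textbf{Step 1: Convexity of the area integrand.}
Since $p\mapsto\sqrt{1+|p|^2}$ is convex, \eqref{eq:mce} with $\zeta=g$ gives
\[
\E-\tilde\E\le\int_{\R^2}Hg\dx=\int_{\R^3}(\chi-\tilde\chi)\,f(x,h(x))\bdx .
\]
In the layer we have $|f(x,h(x))-f(x,z)|\le|g(x)|^{1/2}\norm{\partial_zf(x,\cdot)}_{L^2(\R)}$ almost everywhere. Therefore
\begin{equation}\label{eq:conv1}
\E-\tilde\E\le\int_{\R^3}(\chi-\tilde\chi)f\bdx+\int_{\R^2}|g|^{3/2}\norm{\partial_zf(x,\cdot)}_{L^2(\R)}\dx\le D^{1/2}\big(\dist+\norm{g}_3^{3/2}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: The error is superlinear in $\dist$.}
We test $\chi-\tilde\chi$ with the Lipschitz function
\[
\varphi(x,z):=\sign g(x)\,\big(3|g(x)|-\lambda|z-h(x)|\big)_+^2\in H^1(\R^3).
\]
In the layer, $\lambda|z-h|\le2|g|$ and hence $(\chi-\tilde\chi)\varphi\ge g^2$. On each vertical line, $\varphi$ is supported in an interval of length $6|g|/\lambda$, on which $|\babla\varphi|\ls\lambda|g|$. Thus
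\[
\norm{g}_3^3\le\int_{\R^3}(\chi-\tilde\chi)\varphi\bdx\le\dist\,\norm{\babla\varphi}_2\ls\dist\,\big(\lambda\norm{g}_3^3\big)^{1/2},
\]
that is,
\begin{equation}\label{eq:conv2}
\norm{g}_3^3\ls\lambda\,\dist^2.
\end{equation}
Comparing $\nabla g$ with its mollification at scale $r$ gives $\lambda\ls r^{-5/3}\norm{g}_3+r^{1/2}$ for every $r>0$. We choose $r=c\lambda^2$ with a small universal $c$ and obtain $\lambda^{13}\ls\norm{g}_3^3$. By \eqref{eq:conv2} it follows that $\lambda\ls\dist^{1/6}$, and then that $\norm{g}_3^{3/2}\ls\dist^{13/12}$. Inserting this into \eqref{eq:conv1} proves the lemma.
\end{proof}

\appendix
\section{Elementary estimates}

Subtracting the Gauss formulas for $\Omega_+$ and for $\{z>0\}$ gives, for Lipschitz fields $\xi$ with compact support,
\begin{equation}\label{eq:gauss}
\int_\Gamma\xi\cdot n\dS=\int_{\R^2}\xi(x,0)\cdot e_z\dx-\int_{\R^3}\chi\Div\xi\bdx .
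\end{equation}

\begin{lemma}
Let $\V,\E<\infty$, $x_0\in\R^2$, and $R>0$. Then
\begin{align}
S(B_R(x_0)\times\R)&\le\pi R^2+\E,\label{eq:cyl}\\
\int_\Gamma\omega_R\dS&\le\E+\V/R,\label{eq:omega}\\
\int_{\R^3}|\chi|\,\omega_R\bdx&\ls\V^{1/3}(\E+\V/R).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be Lipschitz with compact support. Writing $1=n_z+(1-n_z)$ and taking $\xi=\phi e_z$ in \eqref{eq:gauss}, we get
\[
\int_\Gamma\phi\dS\le\int_{\R^2}\phi(x,0)\dx+\norm{\partial_z\phi}_\infty\V+\norm{\phi}_\infty\E .
\]
By a cut-off and Fatou's lemma, this holds for all bounded Lipschitz $\phi\ge0$. Letting $\phi=\phi(x)$ approximate the indicator function of the disc gives \eqref{eq:cyl}, and $\phi=\omega_R$ gives \eqref{eq:omega}.

Since $\omega_R$ vanishes on the plane, $\babla(\chi\omega_R)=\omega_R\,n\dS+\chi\babla\omega_R\bdx$. By \eqref{eq:omega}, this measure has total variation at most $\E+2\V/R$. The Sobolev inequality in $BV(\R^3)$ gives $\norm{\chi\omega_R}_{3/2}\ls\E+\V/R$, and \eqref{eq:tail} follows by H\"older's inequality.
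\end{proof}

\begin{lemma}\label{l:kernel}
Let $u_s,v_s$ be as in Section~\ref{S:mass}, with $s>0$ and $\ell=s^{1/3}$. Then $v_s\in L^{4/3}(\R^2)$, and on $\R^3$ we have
\[
|\bar u_s|+\ell|v_s|+\ell^2|\nabla v_s|\ls1,\qquad|\bar u_s-u_s|+\ell^2|\nabla(\bar v_s-v_s)|\ls\omega_\ell .
\]
\end{lemma}

\begin{proof}
Let $\sigma(k)=k^\alpha|k|^je^{-2|k|^3}$ with $|\alpha|\le1$ and $j\in\{0,1,2\}$. This symbol is Lipschitz, its second derivatives are $O(1/|k|)$ near the origin, and it decays rapidly with all derivatives. Hence $\sigma\in W^{2,3/2}(\R^2)$. By the Hausdorff--Young inequality, its inverse Fourier transform satisfies $(1+|x|^2)\check\sigma\in L^3$, so $\check\sigma\in L^1$ by H\"older's inequality. Scaling and Young's convolution inequality give
\[
\norm{\partial^\alpha|\nabla|^ju_s}_q\ls\ell^{-|\alpha|-j}\norm{\psi}_q\qquad\text{for }1\le q\le\infty.
\]
This proves the claims on $v_s$ and $\nabla v_s$. Now let $g$ be $u_s$ or a component of $\ell^2\nabla v_s$, so that $\norm{g}_\infty+\ell\,\norm{|\nabla|g}_\infty\ls1$. The Poisson kernel is a probability density, so $|\bar g|\le\norm{g}_\infty\ls1$ and $|\partial_z\bar g|\le\norm{|\nabla|g}_\infty\ls\ell^{-1}$. Hence $|\bar g-g|\ls\omega_\ell$.
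\end{proof}

\end{document}
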